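\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{Higher Singular Sets for Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dunkl operators of a complex reflection group deform the polynomial De Rham complex. A parameter is singular when the deformed complex has higher cohomology. For every complex reflection group and every parameter, we show that the $i$-th cohomology group is nonzero if and only if $i$ is at most the codimension of the radical of the contravariant form. For the groups $G(m,p,N)$ this extends the explicit description of the singular set by Dunkl and Opdam to every cohomological degree. For these groups the cohomology is also computed as a graded representation, provided that the parameter attached to the transpositions avoids a discrete set of negative rational numbers.
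\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group generated by complex reflections of a Hilbert space $V$ of dimension $n\geq1$, and write $P$ for the ring of polynomial functions on $V$. Dunkl and Opdam \cite{DO} attached to $G$ a family of commuting operators $T_\xi(k)$ on $P$, and with it a deformation $(K^\bullet,d(k))$ of the De Rham complex. Its cohomology $H^i(k)$ vanishes for all $i>0$ exactly when the radical $\Rad(k)$ of the contravariant form on $P$ is zero. The other parameters $k$ are called singular, and in \cite{DO} they are listed for the groups $G(m,p,N)$.

In this paper we decide in which degrees the cohomology occurs. The radical is an ideal of $P$. Let $r(k)$ be the codimension of its zero set in $V$. Our main result (Theorem \ref{thm:main}) says that, for every $G$ and every complex parameter $k$,
\begin{equation}\label{eq:main}
H^i(k)\neq0\quad\Longleftrightarrow\quad 0\leq i\leq r(k).
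\end{equation}
The singular set is therefore the first member of a decreasing chain of \emph{higher singular sets} $\{k\mid H^i(k)\neq0\}$, $1\leq i\leq n$. The last member consists of the $k$ for which $P/\Rad(k)$ is finite dimensional.

The groups $H^i(k)$ are dual to the Tor groups of a finitely generated $P$-module $M$, so the problem is to find the depth of $M$. The proof rests on three observations:
\begin{enumerate}
\item[(i)] When $k$ is moved along a line, $M$ lifts to the smallest ideal that is stable under $G$ and the Dunkl operators and does not vanish identically at $k$.
\item[(ii)] By this minimality, $M$ maps to the analogous module of each parabolic subgroup without a shift of degree. It follows that the local cohomology groups $H^j_\fm(M)$ with $j<n-r(k)$ have no elements of negative degree.
\item[(iii)] The action of the rational Cherednik algebra forces the first nonzero group $H^j_\fm(M)$ to have such elements, unless $j=0$.
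\end{enumerate}

The second half of the paper treats $G(m,p,N)$. There \eqref{eq:main} becomes a closed formula, valid for all parameters (Theorem \ref{thm:r}). Its case $i=1$ is the description of the singular set in \cite[\S3.4]{DO}. We then compute every $H^i(k)$ as a graded representation (Theorem \ref{thm:coh}). This requires that the parameter $\kappa_0$ of the transpositions is not a negative rational number with denominator at most $N$, while the other parameters are arbitrary. At the excluded values of $\kappa_0$ we obtain the exact range of degrees and upper bounds for the multiplicities, but we do not determine the multiplicities.

For Coxeter groups the singular set was found in \cite{DJO}, and the zero set of $\Rad(k)$ by Etingof \cite{E}. Griffeth and Juteau \cite{GJ} described this zero set, and hence the singular set, for every $G$ in terms of Schur elements of Hecke algebras. (Their tables for the exceptional groups use a hypothesis on symmetrizing traces; for the existence of such traces see \cite{CCPP}.) Through \eqref{eq:main}, their theorem now determines all the higher singular sets.

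The cohomology of Dunkl operators has been studied in connection with Dirac operators \cite{HW,CM}, and has been computed for unitary simple modules \cite{BNS,FGM}. Closest to our main result are the Cohen--Macaulay theorems of Etingof, Gorsky and Losev \cite{EGL}, for modules of minimal support, and of Griffeth \cite{G2}, for $P/\Rad(k)$ when all coordinates of $k$ are real and nonpositive. In that cone $P$ is projective in category $\mathcal O$, and so is a summand of a parabolically induced module \cite[Lemma 3.2]{GJ}. This offers another route to \eqref{eq:main} there. Outside the cone $P$ need not be projective, and our argument uses neither induction functors nor the classification of reflection groups.

\section{The complex of an arbitrary reflection group}
\subsection{Dunkl operators}
We keep the notation of \cite[Section 2]{DO}. Each reflection hyperplane $H=\ker\alpha_H$ has a cyclic pointwise stabilizer $G_H$ of order $e_H$. Let $\epsilon_{H,i}\in\C[G_H]$ be the idempotent of the character of $\alpha_H^i$, and let $k=(k_{H,i})$ be constant on orbits of hyperplanes. Then
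\[
T_\xi(k)=\partial_\xi+\sum_H\alpha_H(\xi)\alpha_H^{-1}a_H(k),\qquad
a_H(k)=\sum_{i=1}^{e_H-1}e_Hk_{H,i}\epsilon_{H,i}.
\]
Let $S$ be the symmetric algebra of $V$, and let $*:P\to S$ be the anti-linear isomorphism given by the inner product. Let $x_i$ be orthonormal coordinates, with Dunkl operators $T_i$, and let $\fm=(x_1,\dots,x_n)$. We use the following facts from \cite[Section 2]{DO} and \cite[Theorem 1.3]{EG}.
\begin{enumerate}
\item[(a)] The $T_\xi(k)$ commute, are $G$-equivariant and have degree $-1$. On $K^\bullet=P\otimes\bigwedge^\bullet V^*$ the differential $d(k)=\sum T_i(k)\otimes dx_i$ is also given by
\begin{equation}\label{eq:d}
d(k)\omega=d\omega+\sum_H d\log\alpha_H\wedge a_H(k)\omega,
\end{equation}
where $G$ acts diagonally.
\item[(b)] The operator $E(k)=\sum x_iT_i(k)$ equals $E(0)+\sum_Ha_H(k)$. On the $\tau$-isotypic part of $P_l$ it is the scalar $l+c_\tau(k)$, where $c_\tau$ is a linear form with nonnegative coefficients.
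\item[(c)] The form $(p,q)_k=(p^*(T(k))q)(0)$ satisfies $(p,q)_k=\overline{(q,p)_{\bar k}}$. Also $(p,xq)_k=(T_{x^*}(\bar k)p,q)_k$ for $x\in V^*$.
\item[(d)] For $x\in V^*$ the commutator $[T_\xi(k),x]$ lies in $\C[G]$ and depends polynomially on $k$. For $f\in P^G$ we have $[T_\xi(k),f]=\partial_\xi f$. The rational Cherednik algebra $\bA=\bA(k)$ is defined by the commutation relations between $P$, $G$ and the $T_\xi(k)$, and multiplication identifies it with $(P\rtimes G)\otimes S$.
\end{enumerate}
Put $\Rad(k)=\{p\mid(P,p)_k=0\}$ and $L=P/\Rad(k)$. By (c), the Hilbert series of $L$ is the same for $k$ and $\bar k$. Hence $r(k)=r(\bar k)$.

For depth, local cohomology and the Auslander--Buchsbaum formula we refer to \cite{BH}.

\subsection{The dual lattice}
Fix $k$, and let $\one$ be the parameter with all coordinates equal to $1$. Put
\[
A=\C[t]_{(t)},\qquad F=\C(t),\qquad R=A\otimes P.
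\]
On $F\otimes P$ we use the operators $T_\xi=T_\xi(k+t\one)$ and $E=E(k+t\one)$. We pair $F\otimes S$ with $F\otimes P$ by $\langle s,p\rangle=(s(T)p)(0)$, and define
\[
\cN=\{p\in F\otimes P\mid \langle S,p\rangle\subset A\}.
\]

\begin{lem}\label{lem:N}
The pairing is nondegenerate. The space $\cN$ is a finitely generated graded $R$-module which contains $R$ and is stable under $G$ and the $T_\xi$.
\end{lem}
\begin{proof}
The right kernel of the pairing is graded, stable under the $T_\xi$, and zero in degree $0$. Its lowest nonzero component would be killed by $E$. But for $l>0$ the eigenvalues $l+c_\tau(k)+tc_\tau(\one)$ are nonzero in $F$, since $c_\tau(\one)=0$ implies $c_\tau=0$. So the pairing is nondegenerate, and $\cN_l\simeq\Hom(S_l,A)$.

Clearly $\cN$ contains $R$ and is stable under $G$ and the $T_\xi$. By (d), $[s(T),x]$ is an $A$-linear combination of operators $g\,s'(T)$, so $x\cN\subset\cN$. For large $l$ the operator $E$ is invertible on $\cN_l$, whence $\cN_l=\sum x_i\cN_{l-1}$.
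\end{proof}

\begin{dfn}
Let $\nu=\nu(G)$ be the least integer with $t^\nu\cN\subset R$. Put $I=t^\nu\cN$ and $M=\cN/t\cN\simeq I/tI$.
\end{dfn}

Thus $I$ is an ideal of $R$ with $I_0=t^\nu A$. The module $M$ is a graded $\bA$-module in nonnegative degrees, and it is finitely generated over $P$. In the terms of \cite[Theorem 2.9]{DO}, $\nu$ is the order of the pole of the intertwining operator $\mathcal V(k+t\one)$ at $t=0$.

The next proposition collects the standard properties of this ``dual Verma module''. Here and in the rest of this section, $\Hom$ and $\Ext$ of graded modules refer to maps of degree zero, and $\C$ is the trivial $P\rtimes G$-module $P/\fm$.

\begin{prop}\label{prop:M}
\begin{enumerate}
\item[(i)] We have $PM_0\simeq L$, and every nonzero graded $\bA$-submodule of $M$ contains $PM_0$.
\item[(ii)] For every graded $\bA$-module $U$, $\Ext^j_\bA(U,M)\simeq\Ext^j_{P\rtimes G}(U,\C)$.
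\item[(iii)] As graded representations of $G$, $\Tor_i^P(M,\C)\simeq H^i(\bar k)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varepsilon:M\to M_0=\C$ be the projection. By construction, $u\mapsto(s\mapsto\varepsilon(su))$ identifies $M$ with the graded dual of $S$.

(i) This identification gives the second assertion. The first holds because $P\cap t\cN=\Rad(k)$.

(ii) Given a $P\rtimes G$-map $\phi:U\to\C$, define $\Phi:U\to M$ by $\varepsilon(s\Phi(u))=\phi(su)$ for all $s\in S$. By (d) we then have $\varepsilon(a\Phi(u))=\phi(au)$ for all $a\in\bA$. So $\Phi$ is the unique $\bA$-map with $\varepsilon\Phi=\phi$, which proves the case $j=0$. The general case follows because $\bA$ is free over $P\rtimes G$.

(iii) For $q\in P$ and $u\in\cN$, take the value of $\langle q^*,u\rangle$ at $t=0$. This is a $G$-invariant sesquilinear pairing of $P$ with $M$, perfect in each degree. Apply (c) to $k+t\one$ for real $t$. We obtain the identity
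\[
\langle q^*,x_iu\rangle=\langle(T_i(\bar k)q)^*,u\rangle+t\langle(T_i(\one)q-\partial_iq)^*,u\rangle .
\]
Hence $x_i$ on $M$ is adjoint to $T_i(\bar k)$ on $P$. The Koszul complex of $M$ is therefore the graded anti-dual of $(K^\bullet,d(\bar k))$.
\end{proof}

Call an ideal $J\subset R$ \emph{admissible} if it is stable under $G$ and the $T_\xi$ and is not contained in $tR$. A finite intersection of admissible ideals is admissible, since $tR$ is prime.

\begin{prop}\label{prop:min}
The ideal $I$ is the smallest admissible ideal. If $D_l(t)$ is the Gram determinant of $(\cdot,\cdot)_{k+t\one}$ in a fixed basis of $P_l$, then
\begin{equation}\label{eq:nu}
\nu=\lim_{l\to\infty}\frac{\operatorname{ord}_{t=0}D_l(t)}{\dim P_l}.
\end{equation}
\end{prop}
\begin{proof}
The choice of $\nu$ makes $I$ admissible. Let $J$ be any admissible ideal. By (b) it is stable under $E(0)$, hence graded. It contains a homogeneous $f\notin tR$. By Lemma \ref{lem:N} it also contains a nonzero constant $s(T)f$, hence a power $t^a$. Therefore
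\[
\dim_\C(R/J)_l\leq a\dim_\C(R/(t,f))_l=o(l^{n-1}).
\]

Write $J^\vee=\{s\in F\otimes S\mid\langle s,J\rangle\subset A\}$ for the dual lattice. It is an $S$-module because $J$ is stable under the $T_\xi$, and $(J^\vee/R^\vee)_l$ has the same dimension as $(R/J)_l$. Moreover $R^\vee\subset I^\vee=t^{-\nu}A\otimes S$. So the image of $J^\vee$ in the free $S$-module
\[
(F\otimes S)/I^\vee=(F/t^{-\nu}A)\otimes S
\]
is a submodule whose graded pieces have dimension $o(l^{n-1})$. Such a submodule is zero. Thus $J^\vee\subset I^\vee$, that is, $I\subset J$.

Finally, $\operatorname{ord}D_l=\dim_\C(\cN/R)_l=\nu\dim P_l-\dim_\C(R/I)_l$, which gives \eqref{eq:nu}.
\end{proof}

\subsection{Parabolic subgroups}
A \emph{flat} is an intersection of reflection hyperplanes, and $V$ itself counts as one. By Steinberg's theorem the pointwise stabilizer $G_X$ of a flat $X$ is a reflection group, whose hyperplanes are those containing $X$. We let $G_X$ act on all of $V$ with the restricted parameter. The resulting objects are denoted by $T^X_\xi$, $\nu_X$, $I_X$, $M_X$, $L_X$ and $r_X$.

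For a product of groups acting on a direct sum, the pairing and the lattice $\cN$ are tensor products. Hence $\nu$ is additive. For the same reason, each of $R/I_X$, $M_X$ and $L_X$ has the form
\begin{equation}\label{eq:prod}
\C[X]\otimes U,\qquad U\text{ a graded }\C[X^\perp]\text{-module}.
\end{equation}
Put $\delta_X=\prod_{H\not\supset X}\alpha_H$. It transforms by a character of $G_X$ and does not vanish on $X$, so it is $G_X$-invariant. The following is an elementary substitute for the restriction functors of \cite{BE}.

\begin{prop}\label{prop:loc}
We have $I\subset I_X$ and $I[\delta_X^{-1}]=I_X[\delta_X^{-1}]$.
\end{prop}
\begin{proof}
Write $\delta=\delta_X$. From the definitions,
\begin{equation}\label{eq:diff}
\delta\,(T_\xi-T^X_\xi)\in R\rtimes G .
\end{equation}
If $H\not\supset X$, then $\alpha_H$ acts injectively on a module \eqref{eq:prod}, as one sees from the component of lowest degree in $U$. So $\delta$ is not a zero divisor on $R/I_X$.

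Let $J=\bigcap_{g\in G}gI_X$. For $p\in J$, \eqref{eq:diff} gives $\delta T_\xi p\in I_X$, and so $T_\xi p\in I_X$. By equivariance $T_\xi p\in J$. Since $tR$ is prime, $J\not\subset tR$. Thus $J$ is admissible, and $I\subset J\subset I_X$.

Now let $J'=R\cap I[\delta^{-1}]$, a $G_X$-stable ideal containing $I$. If $\delta^ap\in I$, then $\delta T^X_\xi(\delta^ap)\in I$ by \eqref{eq:diff}. Since
\[
T_\xi^X(\delta^ap)=\delta^aT^X_\xi p+(\partial_\xi\delta^a)p,
\]
we get $T^X_\xi p\in J'$. So $J'$ is admissible for $G_X$, and $I_X\subset J'$.
\end{proof}

We obtain a map $M\to M_X$ of degree zero, which becomes an isomorphism when $\delta_X$ is inverted. Part (i) of the next corollary is a form of \cite[Theorem 1.1]{GJ}. The argument for (ii) goes back to \cite{Gi}.

\begin{cor}\label{cor:supp}
\begin{enumerate}
\item[(i)] We have $\nu_X\leq\nu$. The zero set of $\Rad(k)$ is the union of the flats with $\nu_X=\nu$, and it contains no other flats.
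\item[(ii)] The largest height of an associated prime of $M$ is $r(k)$.
\item[(iii)] We have $r_X\leq r(k)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The inequality is the inclusion $I_0\subset(I_X)_0$. The submodule $L\subset I/tI$ is generated by the class of $t^\nu$. Let $b\in V$ and let $X$ be the smallest flat containing $b$, so that $\delta_X(b)\neq0$. If $\nu>\nu_X$, then $t^\nu$ is zero in $M_X$, so the localization $L_b$ is zero. If $\nu=\nu_X$, then $L_b\simeq(L_X)_b$, which is nonzero by \eqref{eq:prod}. The claim follows because the support of $L$ is closed.

(ii) Since $L\subset M$, some associated prime has height $r(k)$. Let $\fp$ be any associated prime, and put $\mathfrak a=\fp\cap P^G$. By (d), $\mathfrak a^ju=0$ implies $\mathfrak a^{j+1}T_\xi u=0$. So the elements of $M$ killed by a power of $\mathfrak a$ form a nonzero graded $\bA$-submodule, and it contains $L$. The support of $L$ thus lies in the $G$-translates of the zero set of $\fp$, and $\operatorname{ht}\fp\leq r(k)$.

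(iii) By (ii), $M_X$ has an associated prime of height $r_X$. This prime does not contain $\delta_X$, which acts injectively on $M_X$. It is therefore associated to $M$ as well, and (ii) applies.
\end{proof}

\subsection{The depth of the dual module}
In the next two lemmas we assume $V^G=0$, so that $0$ is a flat and its module is $M$. Proposition \ref{prop:loc}, applied to $G_X$, gives compatible maps $M_X\to M_Y$ for all flats $X\subset Y$. For $q\geq-1$ put
\[
B^q=\bigoplus_{0\neq X_0\subsetneq\dots\subsetneq X_q}M_{X_q}.
\]
The top of the empty chain is understood to be $0$, so that $B^{-1}=M$. The usual alternating sum over the faces of a chain makes $B^\bullet$ a complex of graded $P$-modules. Complexes of this kind are familiar in the theory of arrangements \cite{Y}.

\begin{lem}\label{lem:poset}
The cohomology of $B^\bullet$ is finite dimensional.
\end{lem}
\begin{proof}
It suffices to show that the localization of $B^\bullet$ at any point $b\neq0$ is exact. Let $Z\neq0$ be the smallest flat containing $b$, and let $X\vee Z$ be the smallest flat containing $X$ and $Z$. Proposition \ref{prop:loc} for $G_X$ shows that $(M_X)_b\to(M_{X\vee Z})_b$ is an isomorphism.

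Filter $B^\bullet_b$ by the dimension of $Y=X_q\vee Z$, which the differential does not decrease. The graded complex is a direct sum over the flats $Y\supset Z$. Let $\Delta_Y$ be the order complex of the nonzero flats contained in $Y$. It is a cone.

For $Y=Z$ the summand is the augmented cochain complex of $\Delta_Z$ with constant coefficients $(M_Z)_b$, and this is exact. For $Y\neq Z$ it is the cochain complex of the pair $(\Delta_Y,\Delta'_Y)$ with constant coefficients $(M_Y)_b$, where $\Delta_Y'$ is spanned by the flats with $X\vee Z\neq Y$. The inclusions $X\subset X\vee Z\supset Z$ contract $\Delta'_Y$ to its vertex $Z$. So this summand is exact too.
\end{proof}

\begin{lem}\label{lem:neg}
If $j=\depth M>0$, then $Q=H^j_\fm(M)$ has a nonzero element of negative degree.
\end{lem}
\begin{proof}
Let $f\in P^G$ be homogeneous of positive degree. By (d), commutation with $f$ is locally nilpotent on $\bA$. So the Ore localization $\bA[f^{-1}]$ exists and acts on $M[f^{-1}]$.

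The local cohomology of $M$ is computed by the \v Cech complex
\[
C^\bullet:\quad M\to\bigoplus_iM[f_i^{-1}]\to\dots\to M[(f_1\cdots f_n)^{-1}]
\]
of a system of basic invariants. This is a complex of graded $\bA$-modules, so $Q$ is a graded $\bA$-module. As $Q[f^{-1}]=0$, localizing a free resolution of $Q$ gives $\Ext^\bullet_\bA(Q,M[f^{-1}])=0$. Since $Q$ is the first nonzero cohomology group of $C^\bullet$, we find
\[
\Ext^j_\bA(Q,M)\simeq\Ext^j_\bA(Q,C^\bullet)\simeq\Hom_\bA(Q,Q)\neq0 .
\]

By Proposition \ref{prop:M}(ii), $\Ext^j_{P\rtimes G}(Q,\C)\neq0$. The Koszul resolution of $Q$ has $j$-th term $P\otimes\bigwedge^jV^*\otimes Q$. This term admits a nonzero map of degree zero to $\C$ only if $Q_{-j}\neq0$.
\end{proof}

\begin{thm}\label{thm:pd}
The projective dimension of $M$ over $P$ equals $r(k)$.
\end{thm}
\begin{proof}
We use induction on the rank of $G$. The trivial group is clear. By \eqref{eq:prod} we may assume $V^G=0$.

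Put $d=n-r(k)$ and $j=\depth M$. We must show that $j=d$. Corollary \ref{cor:supp}(ii) gives $j\leq d$, and shows that $j=0$ implies $d=0$. So suppose that $0<j<d$.

For a flat $X\neq0$, the induction hypothesis and Corollary \ref{cor:supp}(iii) give $\depth M_X=n-r_X\geq d$. Hence the local hypercohomology $H^j_\fm(B^{\geq0})$ vanishes. By Lemma \ref{lem:poset}, the local hypercohomology of $B^\bullet$ is its ordinary cohomology. The sequence $0\to B^{\geq0}\to B^\bullet\to M[1]\to0$ therefore yields a surjection
\[
H^{j-1}(B^\bullet)\longrightarrow H^j_\fm(M)
\]
of degree zero. All terms of $B^\bullet$ lie in nonnegative degrees, and so does $H^j_\fm(M)$. This contradicts Lemma \ref{lem:neg}.
\end{proof}

\subsection{Higher singular parameter values}
We can now read off the main result.

\begin{thm}\label{thm:main}
For every finite complex reflection group and every parameter $k$, the group $H^i(k)$ is nonzero if and only if $0\leq i\leq r(k)$.
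\end{thm}
\begin{proof}
A minimal graded free resolution shows that $\Tor^P_i(M,\C)\neq0$ exactly for $0\leq i\leq\pd M$. Apply Proposition \ref{prop:M}(iii) and Theorem \ref{thm:pd} at the parameter $\bar k$, and recall that $r(\bar k)=r(k)$.
\end{proof}

The theorem extends to arbitrary homogeneous systems of Dunkl operators.

\begin{cor}
Let $p_1,\dots,p_q\in P$ be homogeneous of positive degree, with common zero set $Z$. The Koszul cochain complex of the operators $p_j^*(T(k))$ on $P$ has nonzero $i$-th cohomology if and only if
\[
0\leq i\leq q-n+\max_X\big(\dim(Z\cap X)+r_X\big),
\]
where $X$ runs over the flats.
\end{cor}
\begin{proof}
Form $M$ at the parameter $\bar k$. As in Proposition \ref{prop:M}(iii), our complex is anti-dual to the Koszul complex of $p_1,\dots,p_q$ on $M$. By depth sensitivity and rigidity, the latter has homology exactly in the degrees $0\leq i\leq q-\min\depth M_\fp$, where $\fp$ runs over the primes containing all $p_j$.

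Let $X$ be the smallest flat containing the zero set of $\fp$. Then $M_\fp\simeq(M_X)_\fp$. By \eqref{eq:prod}, the minimal resolution of $M_X$ remains minimal at $\fp$. So $\depth M_\fp=\operatorname{ht}\fp-r_X$. The formula follows, since $r_X\geq r_Y$ for $X\subset Y$.
\end{proof}

Suppose that $G$ is a Coxeter group and that $k$ is a constant negative rational number with denominator $e\geq2$. Etingof \cite{E} proved that a flat $X$ lies in the zero set of $\Rad(k)$ if and only if $G_X$ and $G$ have the same number of degrees divisible by $e$. Hence:

\begin{cor}
In this situation $H^i(k)=0$ if and only if some parabolic subgroup of rank less than $i$ has as many degrees divisible by $e$ as $G$ has.
\end{cor}

\section{The imprimitive groups}
\subsection{Notation}
In this section $G=G(m,1,N)=\Gamma\rtimes S_N$ with $m\geq2$, where $\Gamma$ is the group of diagonal matrices whose entries are $m$-th roots of unity. As in \cite[\S3.1]{DO}, the parameter is written $\kappa=(\kappa_0,\dots,\kappa_{m-1})$. Here $\kappa_0$ belongs to the hyperplanes $x_i=\zeta x_j$ with $\zeta^m=1$, and $\kappa_a=k_{H,a}$ belongs to the coordinate hyperplanes.

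The Dunkl operators of $G(m,p,N)$ are those of $G$ at suitable periodic parameters \cite[Remark 3.4]{DO}. Hence everything below applies to $G(m,p,N)$, after restricting representations.

Let $\cK_0$ be the set of $\kappa$ for which $\kappa_0$ is a negative rational number whose denominator $e$, in lowest terms, satisfies $2\leq e\leq N$. These are the singular values of $S_N$ \cite{DJO}. Put
\[
\Sigma(\kappa)=\Big\{(a,j)\ \Big|\ 1\leq a<m,\ \ 0\leq j<N,\ \ j\kappa_0+\frac am+\kappa_a\in\mathbb Z_{\leq0}\Big\},
\]
and let $\cK_1=\{\kappa\mid\Sigma(\kappa)\neq\emptyset\}$. The singular set of $G$ is $\cK_0\cup\cK_1$ \cite[\S3.4]{DO}. For $\kappa\in\cK_1$ put $h(\kappa)=1+\max\{j\mid(a,j)\in\Sigma(\kappa)\}$, and otherwise put $h(\kappa)=0$.

\subsection{The higher singular sets}
\begin{thm}\label{thm:r}
For every $\kappa$ we have $H^i(\kappa)\neq0$ if and only if $0\leq i\leq r$, where
\[
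r=\begin{cases}
h(\kappa)&\text{if }\kappa\notin\cK_0,\\
(e-1)\lfloor N/e\rfloor&\text{if }\kappa\in\cK_0\setminus\cK_1,\\
\max\big(h(\kappa),\,e\lfloor N/e\rfloor\big)&\text{if }\kappa\in\cK_0\cap\cK_1.
\end{cases}
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} we have to compute $r(\kappa)$. This can be done with the results of \cite{GJ}. We give a short derivation from the norm formula \cite[Theorem 3.18]{DO}.

Put $y_i=x_i^m$. The spaces $x^\alpha\C[y]$ with $0\leq\alpha_i<m$ are mutually orthogonal, and $S_N$ permutes them. For weakly decreasing $\alpha$ and generic $\kappa_0$, the polynomials $x^\alpha\zeta_\gamma(y)$ form an orthogonal basis of $x^\alpha\C[y]$. Here the $\zeta_\gamma$ are the nonsymmetric Jack polynomials, which are orthogonal for the form of $S_N$. The norm formula says that the squared norm of $x^\alpha\zeta_\gamma$ is that of $\zeta_\gamma$ for $S_N$, multiplied by a power of $m$ and by a product of Pochhammer symbols
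\[
\prod_{a=1}^{m-1}\prod_{j=0}^{N-1}\Big(j\kappa_0+\frac am+\kappa_a\Big)_{l(a,j)},\qquad\text{with all }l(a,j)\geq\min_i\gamma_i .
\]
Along $\kappa+t\one$ this product vanishes to order at most $|\Sigma(\kappa)|$, with equality once $\min\gamma_i$ is large. So \eqref{eq:nu} gives
\[
\nu(G)=\nu(S_N)+|\Sigma(\kappa)|.
\]

A parabolic subgroup $G_X$ is conjugate to $G(m,1,N')\times\prod S_{\mu_i}$ with $N'+\sum\mu_i=N$. The flat $X$ then has codimension $N'+\sum(\mu_i-1)$, and
\[
\nu_X=\nu\Big(S_{N'}\times\prod S_{\mu_i}\Big)+|\{(a,j)\in\Sigma(\kappa)\mid j<N'\}| .
\]
We now use Corollary \ref{cor:supp}(i) for $G$ and for $S_N$, together with Etingof's theorem. It follows that $X$ lies in the zero set of the radical if and only if $N'\geq h(\kappa)$ and, in case $\kappa\in\cK_0$,
\begin{equation}\label{eq:floor}
\lfloor N'/e\rfloor+\sum\lfloor\mu_i/e\rfloor=\lfloor N/e\rfloor .
\end{equation}
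Minimizing the codimension gives the first two cases of the theorem.

In the third case, $(a,j)\in\Sigma(\kappa)$ and $j+e<N$ imply $(a,j+e)\in\Sigma(\kappa)$. So $N'\geq h(\kappa)>N-e$, and all $\mu_i<e$. Condition \eqref{eq:floor} then reads $N'\geq e\lfloor N/e\rfloor$.
\end{proof}

\subsection{A filtration of the complex}
The irreducible representations $\tau^\lambda$ of $G$ are indexed by $m$-tuples of partitions $\lambda=(\lambda^0,\dots,\lambda^{m-1})$ of total size $N$. We attach the component $\lambda^a$ to the character of the cyclic group on $x^a$. For an integer $b$, put $\kappa_{[b]}=\kappa_a$ if $b\equiv a\bmod m$ with $1\leq a<m$, and $\kappa_{[b]}=0$ if $m\mid b$.

The content of the box in row $i$ and column $j$ is $j-i$. A \emph{ribbon} is a nonempty skew diagram whose contents are distinct and consecutive. Its \emph{leg length} is its number of rows minus one.

\begin{dfn}
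A \emph{ribbon chain} of shape $\lambda$ consists of integers $0<b_1<\dots<b_s$, with $s\geq0$, and a way of building $\lambda$. One starts from $((n_0),\emptyset,\dots,\emptyset)$ with $n_0\geq0$. At step $j$ one adds a ribbon to the component $b_j\bmod m$, subject to
\begin{equation}\label{eq:chain}
b_j+m\kappa_{[b_j]}+m\kappa_0(\rho_j-c_j)=0 .
\end{equation}
Here $\rho_j$ is the total number of boxes present before step $j$, and $c_j$ is the least content of the ribbon. The \emph{weight} of the chain is $z^{\ell}(1+z)^s$, where $\ell$ is the sum of the leg lengths of the ribbons.
\end{dfn}

The aim of this subsection is the following bound.

\begin{prop}\label{prop:bound}
For every $\kappa$, the polynomial $\sum_i[H^i(\kappa):\tau^\lambda]z^i$ is bounded coefficientwise by the sum of the weights of the ribbon chains of shape $\lambda$. Equality holds if there is at most one such chain.
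\end{prop}

We first treat a single ribbon. Let $\mathbb H$ be the degenerate affine Hecke algebra of $S_q$. It is generated by $S_q$ and commuting elements $u_1,\dots,u_q$, with $u_{i+1}s_i=s_iu_i+1$ and $u_js_i=s_iu_j$ for $j\neq i,i+1$. Symmetric polynomials in the $u_j$ are central. For a skew diagram $\theta$ with $q$ boxes, $\mathbb H$ acts on the skew Specht module $S^\theta$. The $u_j$ act as Jucys--Murphy elements, so a symmetric polynomial acts by its value on the contents of $\theta$.

Let $\Lambda$ be the exterior algebra on $\vartheta_1,\dots,\vartheta_q$, with $S_q$ permuting the generators. Note that
\begin{equation}\label{eq:wedge}
(\vartheta_i-\vartheta_j)\wedge(1-s_{ij})\Lambda=0 .
\end{equation}
Fix $c\in\C$ and put $v_j=u_j-c-j+1$. For an $\mathbb H$-module $U$ define
\[
C(U)=\Hom_{S_q}(U,\Lambda),\qquad (Df)(w)=\sum_j\vartheta_j\wedge f(v_jw).
\]
We have $v_is_i=s_iv_{i+1}+s_i-1$ and $v_{i+1}s_i=s_iv_i+1-s_i$. Together with \eqref{eq:wedge}, this shows that $Df$ is again $S_q$-equivariant. Thus $C(U)$ is a complex. It is a case of the Koszul type complex for graded Hecke algebras, see \cite{Ch}.

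\begin{lem}\label{lem:ribbon}
The complex $C(S^\theta)$ is exact unless $\theta$ is a ribbon with least content $c$. In that case its cohomology has Poincar\'e polynomial $z^\ell(1+z)$, where $\ell$ is the leg length of $\theta$.
\end{lem}
\begin{proof}
Let $\C_c$ be the $\mathbb H$-module on which $S_q$ acts trivially and all $v_j$ act by zero. The functor $C$ is exact, and $H^0(C(U))=\Hom_{\mathbb H}(U,\C_c)$. The complex $C(\mathbb H)=\Hom(\C[u_1,\dots,u_q],\Lambda)$ is dual to the Koszul complex of the regular sequence $v_1,\dots,v_q$, so it has no higher cohomology. Hence
\[
H^\bullet(C(U))=\Ext_{\mathbb H}^\bullet(U,\C_c).
\]
For $U=S^\theta$ this vanishes unless the two central characters agree. That means that the contents of $\theta$ are $c,\dots,c+q-1$.

Suppose that this holds. The module of a ribbon of leg length $\ell$ contains exactly one hook, namely $(q-\ell,1^\ell)$, and contains it once. So $C(S^\theta)$ has dimension one in degrees $\ell$ and $\ell+1$, and is zero elsewhere. Let $\iota$ be the contraction with $\iota\vartheta_j=1$ for all $j$. It maps the second of these terms isomorphically onto the first. The operator $D\iota+\iota D$ is induced by $\sum v_j$, which is zero on $S^\theta$. Hence $D=0$.
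\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Put $\vartheta_j=dx_j/x_j$. The forms $\omega=x^\gamma\vartheta_J$, with $\gamma_j>0$ for all $j\in J$, are a basis of $K^\bullet$. The differential preserves the total degree $|\gamma|$. In each total degree we filter by $\sum\gamma_i^2$.

\emph{The graded differential.} In \eqref{eq:d}, the ordinary differential and the coordinate hyperplanes contribute $\sum_j(\gamma_j+m\kappa_{[\gamma_j]})\vartheta_j\wedge\omega$.

Let $\sigma$ be the reflection in $x_i=\zeta x_j$, where $g=\gamma_i-\gamma_j\geq0$, and put $u=\zeta x_j/x_i$. Then
\[
d\log(x_i-\zeta x_j)=\vartheta_j+\frac{\vartheta_i-\vartheta_j}{1-u},\qquad
\sigma\omega=u^gx^\gamma s_{ij}\vartheta_J .
\]
By \eqref{eq:wedge}, this hyperplane contributes
\[
\kappa_0x^\gamma\Big(\vartheta_j\wedge(\vartheta_J-u^gs_{ij}\vartheta_J)+\sum_{l=0}^{g-1}u^l(\vartheta_i-\vartheta_j)\wedge\vartheta_J\Big).
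\]
The terms with $0<l<g$ lower the filtration. We discard them and sum over $\zeta$. For $g=0$ the result is $m\kappa_0\vartheta_j\wedge(1-s_{ij})\omega$. For $g>0$ it is $m\kappa_0\vartheta_i\wedge\omega$, with the extra term $-m\kappa_0\vartheta_j\wedge s_{ij}\omega$ when $m\mid g$.

Thus the graded complex is a direct sum of complexes $(K_\beta,\bar d)$, one for each weakly increasing $\beta$. The summand $K_\beta$ is spanned by the forms with $\gamma\in S_N\beta$. Let $\pi$ take the coefficient of $x^\beta$. For $\omega\in K_\beta$ our computation gives
\begin{gather*}
\pi(\bar d\omega)=\sum_j\vartheta_j\wedge\pi(A_j\omega),\\
A_j=\beta_j+m\kappa_{[\beta_j]}+m\kappa_0\Big(j-1-\sum_{i<j,\ \beta_i\equiv\beta_j\bmod m}s_{ij}\Big).
\end{gather*}
The terms with $\beta_j=0$ vanish.

\emph{Its cohomology.} Let $b_1<\dots<b_s$ be the distinct positive entries of $\beta$. Let $n_0,\dots,n_s$ be the multiplicities of $0,b_1,\dots,b_s$, and put $S_\beta=\prod S_{n_j}$. By Frobenius reciprocity, composition with $\pi$ identifies
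\[
\Hom_G(\tau^\lambda,K_\beta)\simeq\Hom_{S_\beta}\Big(\tau^\lambda_\beta,\ \bigwedge(\vartheta_j:\beta_j>0)\Big).
\]
Here $\tau^\lambda_\beta$ is the subspace of $\tau^\lambda$ on which $\Gamma$ acts as it does on $x^\beta$. If it is nonzero, it equals $\bigotimes_aS^{\lambda^a}$, and the sums of transpositions in the $A_j$ are the Jucys--Murphy elements of its factors.

By the branching rule, $\tau^\lambda_\beta$ is the direct sum of the modules $S^{\theta_0}\otimes\dots\otimes S^{\theta_s}$. The sum runs over all ways of building $\lambda$ by adding successively a skew diagram $\theta_j$ with $n_j$ boxes to the component $b_j\bmod m$, where $b_0=0$. Our complex decomposes accordingly into a direct sum of tensor products. The factor with $j=0$ is $\C$ if $\theta_0=(n_0)$, and is zero otherwise.

Suppose $\kappa_0\neq0$. Up to a nonzero multiple of the differential, the factor with $j>0$ is $C(S^{\theta_j})$, where $c$ is determined by
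\[
b_j+m\kappa_{[b_j]}+m\kappa_0(n_0+\dots+n_{j-1}-c)=0 .
\]
By Lemma \ref{lem:ribbon} only ribbon chains contribute to the cohomology, each with its weight.

Suppose $\kappa_0=0$. The differential of the $j$-th factor is $(b_j+m\kappa_{[b_j]})\sum\vartheta_i$, the sum being over the corresponding block. So the product is exact unless all these scalars vanish. If they do, the $b_j$ have distinct nonzero residues. Each $\theta_j$ is then a Young diagram, and it contributes exactly when it is a hook. The conclusion is the same.

The proposition now follows from the spectral sequence of the filtration. If there is at most one chain, at most one graded piece has cohomology of type $\tau^\lambda$, and the spectral sequence degenerates.
\end{proof}

\subsection{The cohomology}
Call $\kappa_0$ \emph{resonant} if $j\kappa_0$ is a negative integer for some $1\leq j\leq N$. The submodules of $P$ have been described in \cite{G1} under a condition of this kind. We determine the cohomology in all degrees.

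\begin{thm}\label{thm:coh}
Suppose that $\kappa_0$ is not resonant, and let $\kappa_1,\dots,\kappa_{m-1}$ be arbitrary. Consider all systems of integers
\[
s\geq0,\qquad 0<b_1<\dots<b_s,\qquad n_0\geq0,\qquad n_j>\ell_j\geq0\quad(1\leq j\leq s)
\]
such that $n_0+\dots+n_s=N$, the $b_j$ have distinct nonzero residues modulo $m$, and
\[
b_j+m\kappa_{[b_j]}+m\kappa_0(n_0+\dots+n_{j-1}+\ell_j)=0\qquad(1\leq j\leq s).
\]
For such a system, let $\lambda$ have the row $(n_0)$ as component $0$, the hook $(n_j-\ell_j,1^{\ell_j})$ as component $b_j\bmod m$, and no other boxes. Put $\ell=\sum\ell_j$. Then
\[
H^i(\kappa)\simeq\bigoplus\ \tau^\lambda\otimes{\textstyle\bigwedge^{i-\ell}}\C^s ,
\]
where the sum is over all such systems and $G$ acts trivially on $\C^s$. Each summand is represented by $i$-forms whose coefficients have degree $\sum n_jb_j-i$.
\end{thm}
\begin{proof}
We first show that a ribbon chain adds no ribbon to component $0$, and at most one to each other component. Regard the initial row, even if it is empty, as a step with $b=\rho=c=0$. It satisfies \eqref{eq:chain}.

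Suppose that some component is used twice. Let its first two steps have data $b,\rho,c$ and $b',\rho',c'$, and sizes $q$ and $q'$. The first step produces a hook with contents $c,\dots,c+q-1$. The second ribbon contains an addable box of this hook, and the content of that box lies between $c-1$ and $c+q$. Hence $c-q'\leq c'\leq c+q$. Since $\rho+q\leq\rho'\leq N-q'$, the integer $g=(\rho'-c')-(\rho-c)$ satisfies $0\leq g\leq N$. Subtracting the two equations \eqref{eq:chain} gives
\[
g\kappa_0=-(b'-b)/m .
\]
The right side is a negative integer, so $\kappa_0$ is resonant, a contradiction.

All ribbons are therefore hooks, with $c_j=-\ell_j$. So the ribbon chains are exactly the systems in the statement.

By Proposition \ref{prop:bound} it remains to show that a chain is determined by its shape. Take two chains of shape $\lambda$, and denote the data of the step in component $a$ by $b_a,\rho_a$ and $b'_a,\rho'_a$. By \eqref{eq:chain},
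\begin{equation}\label{eq:two}
b_a-b'_a=-m\kappa_0(\rho_a-\rho_a').
\end{equation}
If the chains fill the components in the same order, they are equal. Otherwise $\rho_a\neq\rho_a'$ for some $a$. As $b_a\equiv b_a'\bmod m$, we then have $j\kappa_0\in\mathbb Z$ for some $1\leq j<N$. Also there are components $a,\tilde a$ with $b_a<b_{\tilde a}$ and $b'_a>b'_{\tilde a}$. By \eqref{eq:two},
\[
(b_{\tilde a}-b_a)+(b_a'-b'_{\tilde a})=-m\kappa_0\big((\rho_{\tilde a}-\rho_a)+(\rho'_a-\rho'_{\tilde a})\big).
\]
All four differences are positive, so $\kappa_0<0$. Again $\kappa_0$ would be resonant.
\end{proof}

For example, suppose that $\kappa_0$ is not resonant and that $\Sigma(\kappa)$ consists of one pair $(a,j)$. The nontrivial types in the cohomology are then those with $\lambda^0=(j-\ell)$ and $\lambda^a=(N-j,1^\ell)$, for $0\leq\ell\leq j$. Each occurs once in $H^\ell$ and once in $H^{\ell+1}$. The top degree is $j+1$, in agreement with Theorem \ref{thm:r}.

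Outside $\cK_1$ the computation reduces to the symmetric group, whatever the value of $\kappa_0$.

\begin{cor}\label{cor:red}
If $\kappa\notin\cK_1$, the substitution $y_i=x_i^m$ identifies $H^\bullet(\kappa)$ with the cohomology of the complex of $S_N$ at the parameter $\kappa_0$.
\end{cor}
\begin{proof}
The first ribbon that a chain adds to a component $a\neq0$ is a hook, so $0\leq\rho-c<N$ for this step. Equation \eqref{eq:chain} would then put $\kappa$ in $\cK_1$. By Proposition \ref{prop:bound}, $\Gamma$ therefore acts trivially on $H^\bullet(\kappa)$.

The $\Gamma$-invariant forms are the polynomial forms in $y$. On them \eqref{eq:d} is the differential of $S_N$, because $\sum_\zeta d\log(x_i-\zeta x_j)=d\log(y_i-y_j)$.
\end{proof}

For every $\kappa$, the $\Gamma$-invariant part of $H^\bullet(\kappa)$ is the cohomology of the complex of $S_N$. So the formula of Theorem \ref{thm:coh} fails at every point of $\cK_0$. The parameters of $G(m,1,N)$ covered by neither Theorem \ref{thm:coh} nor Corollary \ref{cor:red} form a locally finite union of affine subspaces of codimension two. There Theorem \ref{thm:r} gives the degrees in which cohomology occurs, and Proposition \ref{prop:bound} bounds the multiplicities. We leave their exact values open.

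\end{document}
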